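# A Short Proof of the Complexity Classification of Temporal *DL-Lite* Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Artale, Kontchakov, Ryzhikov and Zakharyaschev classified the temporal *DL-Lite* logics used in conceptual data modelling according to the complexity of satisfiability, which ranges from NLogSpace to undecidability. We give a short proof of this classification. Undecidability is obtained by passing four moments of time, which code a configuration of a counter machine, from each domain element to the next. A single functionality axiom and a single future operator suffice. The upper bounds rest on one gluing lemma. With it, the NP bound for temporalised roles comes down to three truncated counts per element and role. The NP bound for Krom logics follows by repeatedly squaring a 2CNF.

## 1. Introduction

Temporal conceptual data models constrain the way in which entities and relationships change. Artale et al. [2014] showed how to express such constraints in temporal extensions of *DL-Lite*, and determined what each construct costs. Their classification, Theorem 2.1 below, has three parameters: the form of concept inclusions, the temporal operators on concepts, and the presence of temporal operators on roles.

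Most of the original proof is spent on three results. We replace each of the three arguments.

- *Undecidability with temporalised roles* was proved by two tiling reductions, the second of which builds a grid from interlocking patterns of four roles. We give one reduction for both logics. It has one role and no grid: each domain element performs a single step of a counter machine.
- *Membership in NP with 'always' and 'sometime' on roles* was proved by bounding the number of permanent successors, forming quasimodels, and unravelling them under a system of rank invariants. We count permanent and transient successors separately. The preliminary bound and the invariants are then unnecessary.
- *Membership in NP for the Krom logics* relied on the completeness of temporal resolution, the Chrobak normal form of unary automata, and arithmetic progressions. We only use the fact that relations defined by 2CNFs are closed under composition.

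The remaining parts of the classification are proved as well, so no lemma of the original article is assumed. Apart from textbook facts, we use two published results: non-termination of two-counter machines is undecidable [Minsky 1967], and satisfiability in propositional temporal logic with 'since' and 'until' over $(\mathbb Z,<)$ is in PSpace [Sistla and Clarke 1985; Reynolds 2010; Rabinovich 2010].

Section 2 defines the logics, states the theorem and discusses earlier work. Section 3 proves the gluing lemma and reduces the logics without temporalised roles to propositional temporal logic, whose fragments are analysed in Section 4. Section 5 deals with temporalised roles, and Section 6 concludes.

## 2. Temporal *DL-Lite* Logics

### 2.1 Syntax and Semantics

There are object names $a$, concept names $A$, and role names $S$, each role name being *flexible* or *rigid*. A *role* $R$ is a role name $S$ or its inverse $S^-$, with $(S^-)^-=S$. *Basic concepts* are $\bot$, $A$ and ${\ge}q\,R$, where $q\ge1$ is written in binary; $\exists R$ stands for ${\ge}1\,R$. *Concepts* are built from basic concepts using the Booleans and temporal operators. A *knowledge base* (KB) $\mathcal K=(\mathcal T,\mathcal A)$ consists of a finite TBox $\mathcal T$ of inclusions $C\sqsubseteq C'$ and a finite ABox $\mathcal A$ of assertions

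$$\bigcirc^nA(a),\qquad \bigcirc^n\neg A(a),\qquad \bigcirc^nS(a,b),\qquad \bigcirc^n\neg S(a,b),$$

where $n\in\mathbb Z$ is written in unary. Let $\mathsf{ob}$ be the set of object names in $\mathcal A$, which we may assume non-empty, and let $h$ be the largest $|n|$ in $\mathcal A$. Given $\mathcal K$, we only consider the role names occurring in it and their inverses.

An *interpretation* $\mathcal I$ has a fixed domain, in which distinct object names denote distinct elements. At every moment $n\in\mathbb Z$, it interprets concept names by sets and role names by binary relations. Rigid role names have the same interpretation at all moments. An element satisfies ${\ge}q\,R$ at $n$ if it has at least $q$ $R$-successors at $n$.

Temporal operators are strict and are evaluated along the timeline of a single element. Thus $C\,\mathcal U\,C'$ holds at $n$ if $C'$ holds at some $k>n$ and $C$ holds at all moments strictly between $n$ and $k$. We set $\bigcirc_FC=\bot\,\mathcal U\,C$, $\Diamond_FC=\top\,\mathcal U\,C$ and $\Box_FC=\neg\Diamond_F\neg C$. The past operators $\mathcal S$, $\bigcirc_P$, $\Diamond_P$, $\Box_P$ are their mirror images. The concept $\Box^*C$ says that $C$ holds at all moments, and is equivalent to $\Box_F\Box_PC$. A *model* of $\mathcal K$ satisfies every inclusion at all moments, and every assertion with prefix $\bigcirc^n$ at moment $n$.

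We write $\mathsf T_\beta^\alpha$ for the logic $T_\beta\textit{DL-Lite}^{\mathcal N}_\alpha$ of Artale et al. [2014]. The index $\beta$ names the temporal operators allowed:

$$\mathcal{US}:\ \mathcal U,\mathcal S;\qquad FPX:\ \Box_F,\Box_P,\bigcirc_F,\bigcirc_P;\qquad FP:\ \Box_F,\Box_P;\qquad X:\ \bigcirc_F,\bigcirc_P;\qquad U:\ \Box^*.$$

For $\alpha=\mathit{bool}$, inclusions are unrestricted. For $\alpha=\mathit{core}$, they have the form $D\sqsubseteq D'$ or $D\sqcap D'\sqsubseteq\bot$, where $D,D'$ are built from basic concepts by temporal operators alone. For $\alpha=\mathit{krom}$, they have the form $D\sqsubseteq D'$, $D\sqsubseteq\neg D'$ or $\neg D\sqsubseteq D'$; this subsumes the core case.

Finally, $\mathsf T^*_\beta$ extends $\mathsf T_\beta^{bool}$ with the basic concepts ${\ge}q\,\Box^*R$ and ${\ge}q\,\Diamond^*R$. The *temporalised roles* $\Box^*R$ and $\Diamond^*R$ denote the intersection and the union of the interpretations of $R$ over all moments. Further operators in front of them would have no effect.

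### 2.2 The Classification and Related Work

**Theorem 2.1** [Artale et al. 2014]. *The complexity of KB satisfiability is as follows.*

| | $FPX$ | $FP$ | $U$ |
|---|---|---|---|
| Bool | PSpace-complete | NP-complete | NP-complete |
| Krom | NP-complete | NP-complete | NLogSpace-complete |
| core | NP-complete | in PTime | NLogSpace-complete |

*Moreover, satisfiability is PSpace-complete for $\mathsf T^{bool}_{\mathcal{US}}$ and $\mathsf T^{core}_{\mathcal{US}}$, undecidable for $\mathsf T^*_X$ and $\mathsf T^*_{FP}$, and NP-complete for $\mathsf T^*_U$.*

This statement collects all the complexity theorems on description logics in that article. Logics with role inclusions, for which the article quotes or only sketches results, are not considered here. Theorem 2.1 is the conjunction of Theorems 3.3, 5.1 and 5.3 below.

The closest earlier work, besides the article itself and its conference version [Artale et al. 2010], is the study of clausal temporal logic by the same authors [Artale et al. 2013], which also treats the Krom case with unary automata. The original reduction to propositional temporal logic has since been implemented by Tahrat et al. [2020].

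We retain several ideas from these sources. The translation in Section 3.2 is that of Artale et al. [2014], without the detour through first-order temporal logic, and Lemma 3.1 isolates what their two unravelling constructions have in common. The lower bounds in Section 3.3 and the Horn and 2SAT encodings in Section 4 are variants of those in [Artale et al. 2013; 2014]. The use of primes goes back to Stockmeyer and Meyer [1973]. Condition (S2) in Section 5.2 descends from the saturation conditions on the original quasimodels. The original undecidability proof already sends signals along a functional role $\Diamond^*R$ and measures distances by iterating $\Diamond_F$.

Lassos and their contraction are classical [Ono and Nakamura 1980; Sistla and Clarke 1985], as is variable elimination by resolution [Davis and Putnam 1960]. Fast exponentiation of transition relations has been used for arithmetical loops by Bozga et al. [2014]. Hampson and Kurucz [2015] showed that counter machines can be more convenient than tilings for two-dimensional logics.

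## 3. From Knowledge Bases to Propositional Temporal Logic

### 3.1 Stars and Gluing

A concept can count the edges at an element, but cannot inspect their other ends. We make this precise for all of our logics at once.

A *star* consists of a set of moments for each concept name, together with a family of *spokes*. Each spoke has a label $(R,X)$, where $R$ is a role and $X\subseteq\mathbb Z$ is a non-empty *lifetime*, with $X=\mathbb Z$ if $R$ is rigid. Concepts are evaluated on a star in the natural way. At moment $n$, the concept ${\ge}q\,R$ counts the $R$-spokes whose lifetime contains $n$, the concept ${\ge}q\,\Box^*R$ counts those with lifetime $\mathbb Z$, and ${\ge}q\,\Diamond^*R$ counts all $R$-spokes. A star is *good* if it satisfies the inclusions of $\mathcal T$ at all moments.

The star of an element $u$ of an interpretation records the concept names true at $u$. It has one spoke $(R,X)$ for each role $R$ and each element $v$ that is ever an $R$-successor of $u$, where $X$ is the set of moments at which this is so. An element and its star satisfy the same concepts at every moment. Hence an interpretation satisfies $\mathcal T$ iff all of its stars are good.

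**Lemma 3.1.** *Let $\mathcal I_0$ be an interpretation with domain $\mathsf{ob}$ that satisfies $\mathcal A$. Suppose that the star of each of its elements has been extended to a good star by adding spokes, which we call free. Let $W$ be a set of good stars, all of whose spokes are also called free. If, for every free spoke $(R,X)$, some star in $W$ has a spoke $(R^-,X)$, then $\mathcal K$ is satisfiable.*

*Proof.* Start from $\mathcal I_0$, assign to each element its extended star, and proceed in $\omega$ rounds. In each round, for every unused free spoke $(R,X)$ of an existing element $u$, create a new element $v$. Assign to $v$ a copy of a star in $W$ that has a spoke $(R^-,X)$, and interpret concept names at $v$ accordingly. Make $v$ an $R$-successor of $u$ exactly at the moments in $X$, and declare the two spokes used.

In the limit, every element has precisely the star assigned to it, so $\mathcal T$ holds. Nothing has changed within $\mathsf{ob}$, so $\mathcal A$ holds too. ∎

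### 3.2 The Translation

A *specification* is a propositional temporal formula

$$\Box^*\bigwedge\Phi\ \wedge\ \bigwedge_{|n|\le h}\bigcirc^n\bigwedge\Psi_n,$$

where $\Phi$ and the $\Psi_n$ are finite sets of formulas. It has *type* $(\beta,\alpha)$ if these formulas use only the operators of $\beta$ and, for $\alpha=\mathit{krom}$, are clauses with at most two literals over temporally prefixed variables and $\bot$. For $\alpha=\mathit{core}$, the clauses must also be Horn. When $\beta\neq U$, we read $\Box^*$ as $\Box_F\Box_P$.

Let $\mathcal K$ be a $\mathsf T_\beta^\alpha$ KB, with $\beta\ne X$. Let $Q$ consist of $1$ and the numbers in $\mathcal T$. Extend $\mathsf{ob}$ to a set $O$ by adding one object $d_R$ for each role $R$. For $o\in O$, let $C_o$ result from a concept $C$ by replacing every basic concept $B\neq\bot$ with a variable $B_o$. We also take a variable $p_R$ for each role.

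Consider the least interpretation of roles on $\mathsf{ob}$ that satisfies the positive role assertions and respects rigidity. If it violates a negative role assertion, then $\mathcal K$ is unsatisfiable, and we set $\varphi_{\mathcal K}=\bot$. Otherwise, let $k_R(o,n)$ be the number of $R$-successors of $o$ at $n$ in this interpretation, with $k_R(o,n)=0$ for $o\notin\mathsf{ob}$. The set $\Phi$ of the specification $\varphi_{\mathcal K}$ contains, for all $o\in O$, all roles $R$ and all $q,q'\in Q$,

$$\begin{aligned}
C_o&\to C'_o&&\text{if }C\sqsubseteq C'\text{ is in }\mathcal T,&&(1)\\
({\ge}q'R)_o&\to({\ge}q\,R)_o&&\text{if }q<q',&&(2)\\
({\ge}q\,R)_o&\to\Box^*({\ge}q\,R)_o&&\text{if }R\text{ is rigid},&&(3)\\
(\exists R)_o&\to\Box^*p_R.&&&&(4)
\end{aligned}$$

The set $\Psi_n$ contains $A_a$ or $\neg A_a$ for each corresponding assertion at $n$, and $({\ge}q\,R)_a$ for each $q\in Q$ with $q\le k_R(a,n)$. In addition, $\Psi_0$ contains

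$$p_R\to(\exists R^-)_{d_R},\quad\text{for each role }R.\tag{5}$$

This specification has type $(\beta,\alpha)$ and is computable in logarithmic space.

**Theorem 3.2.** *$\mathcal K$ is satisfiable iff $\varphi_{\mathcal K}$ is satisfiable.*

*Proof.* ($\Rightarrow$) Take a model of $\mathcal K$. Read the variables $B_a$ off the timeline of $a$. If $R$ is non-empty at some moment, make $p_R$ always true, and read the $B_{d_R}$ off the timeline of an element with an $R$-predecessor, shifted so that it has one at $0$. Otherwise, make $p_R$ always false and use any element for $d_R$.

($\Leftarrow$) Take a model of $\varphi_{\mathcal K}$. Let $r_R(o,n)$ be the largest $q\in Q$ with $({\ge}q\,R)_o$ true at $n$, or $0$ if there is none. Let $\mathcal I_0$ be the least interpretation of roles considered above, with concept names given by the variables $A_a$. It satisfies $\mathcal A$.

For $o\in O$, form a star $\sigma_o$ with concept names given by the $A_o$ and, if $o\in\mathsf{ob}$, with the spokes of $o$ in $\mathcal I_0$. Writing $r=r_R(o,n)$ and $k=k_R(o,n)$, add $\max(0,r-k)$ free spokes $(R,\{n\})$ for every flexible $R$ and every $n$. For rigid $R$, the numbers $r$ and $k$ do not depend on $n$, by (3), and we add $\max(0,r-k)$ free spokes $(R,\mathbb Z)$.

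Now $\sigma_o$ has $\max(r,k)$ $R$-spokes alive at $n$. For $q\in Q$, the inequality $q\le k$ implies $q\le r$: use $\Psi_n$ if $R$ is flexible, and $\Psi_0$ if $R$ is rigid. By (2), therefore, $\sigma_o$ satisfies ${\ge}q\,R$ at $n$ iff $({\ge}q\,R)_o$ is true at $n$. By (1), $\sigma_o$ is good.

Let $W$ consist of all time shifts of the stars $\sigma_{d_R}$; these are good as well. If some $\sigma_o$ has a free $R$-spoke then, by (2), (4) and (5), $\sigma_{d_R}$ has a spoke $(R^-,\{0\})$ or $(R^-,\mathbb Z)$, according as $R$ is flexible or rigid. So Lemma 3.1 applies. ∎

### 3.3 Complexity without Temporalised Roles

**Theorem 3.3.** *The bounds of Theorem 2.1 hold for all the logics $\mathsf T_\beta^\alpha$ listed there.*

*Proof.* The upper bounds follow from Theorem 3.2, together with the PSpace bound for propositional temporal logic and Theorem 4.1 below. By the inclusions between the logics, the following lower bounds suffice. Each reduction uses one object $a$ and no roles.

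*PSpace for $\mathsf T^{bool}_{FPX}$.* Take a deterministic Turing machine with polynomially bounded tape, whose head moves at every step and which stops only when it accepts. The name $H_{is}$ says that the head is on cell $i$ in state $s$, and $S_{jc}$ says that cell $j$ contains $c$. The ABox describes the initial configuration. For every transition $(s,c)\mapsto(s',c',d)$, with $d=\pm1$, and all cells $i$ and $i+d$ of the tape, take

$$S_{ic}\sqcap H_{is}\sqsubseteq\bigcirc_FH_{i+d,s'},\qquad S_{ic}\sqcap H_{is}\sqsubseteq\bigcirc_FS_{ic'}.$$

Add $S_{jc}\sqcap H_{is}\sqsubseteq\bigcirc_FS_{jc}$ for all $c$, $s$ and $j\ne i$, and $H_{is}\sqsubseteq\bot$ for accepting $s$. In any model, $a$ satisfies at moment $n\geq 0$ the names describing the $n$th configuration. If the machine never accepts, making exactly these names true gives a model. So the KB is satisfiable iff the machine does not accept.

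*PSpace for $\mathsf T^{core}_{\mathcal{US}}$.* Replace each inclusion $S\sqcap H\sqsubseteq\bigcirc_FA$ above with

$$S\sqsubseteq A\,\mathcal U\,N_H,\qquad H\sqcap(\bot\,\mathcal U\,N_H)\sqsubseteq\bot,$$

where $N_H$ is fresh. These two inclusions imply the old one. In the model just described, $H$ never holds at two consecutive moments, so they are satisfied by making $N_H$ true at $n+1$ iff $H$ is false at $n$.

*NP for $\mathsf T_U^{bool}$.* A Boolean combination $C$ of concept names is satisfiable iff $(\{A\sqsubseteq C\},\{A(a)\})$ is, for fresh $A$.

*NP for $\mathsf T_{FP}^{krom}$.* Given a graph, take $A(a)$, the inclusions $A\sqsubseteq\neg\Box_FN_v$ and $A\sqsubseteq\Box_F^4N_v$ for each vertex $v$, and $\neg N_u\sqsubseteq N_v$ for each edge $uv$. In a model, each $N_v$ fails at one of the moments $1,2,3$, and adjacent vertices never fail together. This gives a 3-colouring. Conversely, given a 3-colouring, let $A$ hold only at $0$, and let $N_v$ fail only at the colour of $v$.

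*NP for $\mathsf T_{FPX}^{core}$.* Given a 3CNF, let a number $n$ represent the assignment that makes the $i$th variable true iff the $i$th prime divides $n$. Every assignment is represented by a positive number. The value of a clause $c$ depends only on $n$ modulo the product $m_c$ of its primes, and $m_c$ is polynomially bounded. Take $A(a)$ and $A\sqcap\Box_FF\sqsubseteq\bot$. For each clause $c$, add $M_c(a)$, $M_c\sqsubseteq\bigcirc_F^{m_c}M_c$, and $M_c\sqsubseteq\bigcirc_F^rF$ for every residue $0\le r<m_c$ that falsifies $c$. The axioms for the clauses force $F$ at exactly those $n\ge0$ that represent falsifying assignments. So the KB is satisfiable iff the 3CNF is.

*NLogSpace for $\mathsf T_U^{core}$.* Given a directed graph with vertices $s$ and $t$, take $A_s(a)$, $A_t\sqsubseteq\bot$, and $A_u\sqsubseteq A_v$ for each edge $uv$. This KB is satisfiable iff $t$ is not reachable from $s$. ∎

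## 4. Fragments of Propositional Temporal Logic

**Theorem 4.1.** *Satisfiability of specifications is*

*(a) in NP for type $(FP,\mathit{bool})$;*

*(b) in NP for type $(FPX,\mathit{krom})$;*

*(c) in PTime for type $(FP,\mathit{core})$;*

*(d) in NLogSpace for type $(U,\mathit{krom})$.*

For (a)–(c), fix a specification with operators in $FPX$. Its *atoms* are those subformulas of members of $\Phi$ and the $\Psi_n$ that are variables or begin with a temporal operator. Let $m$ be their number. A *state* is a truth assignment to the atoms that satisfies $\Phi$ propositionally. There is a *step* $s\to s'$ between two states if, for all atoms of the forms shown,

$$\begin{aligned}
s(\bigcirc_F\psi)&=s'(\psi),& s(\Box_F\psi)&=s'(\psi\wedge\Box_F\psi),\\
s'(\bigcirc_P\psi)&=s(\psi),& s'(\Box_P\psi)&=s(\psi\wedge\Box_P\psi).
\end{aligned}\tag{6}$$

A *lasso* is a path $s_l\to\dots\to s_r$, with indices $l<l'\le-h$ and $h\le r'<r$, such that

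- (L1) $s_n$ satisfies $\Psi_n$, for $|n|\le h$;
- (L2) $s_{r'}=s_r$ and, for each $\Box_F\psi$ false in $s_r$, there is a *witness* $k$ with $r'<k\le r$ and $\psi$ false in $s_k$;
- (L3) $s_{l'}=s_l$ and, for each $\Box_P\psi$ false in $s_l$, there is a witness $k$ with $l\le k<l'$ and $\psi$ false in $s_k$.

**Lemma 4.2.** *A specification is satisfiable iff it has a lasso.*

*Proof.* The states of a model form a two-way infinite path. Choose $r'\ge h$ whose state recurs infinitely often to the right, and let $r$ be a recurrence late enough to include the witnesses. Choose $l'$ and $l$ symmetrically.

Conversely, repeat the two loops of a lasso to obtain a path $(s_n)_{n\in\mathbb Z}$. If $\Box_F\psi$ is true in $s_n$, then $\psi$ is true in all later states, by (6). If $\Box_F\psi$ were false in $s_n$ with $\psi$ true in all later states, then (6) would keep $\Box_F\psi$ false forever, contradicting (L2). The past is symmetric. By induction on formulas, the values of the variables thus define a model in which each atom has at $n$ the value given by $s_n$. ∎

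*Proof of Theorem 4.1.* The *profile* of a state is its restriction to the $\Box_F$- and $\Box_P$-atoms. A path of positive length is *flat* if all of its states have the same profile. By (6), each of these atoms is monotone along a path, so a path has at most $m$ non-flat steps.

In a lasso, *mark* the positions $l,l',r',r$, all positions in $[-h,h]$, one witness for each atom that needs one, and both ends of every non-flat step. At most $3m+2$ marked positions lie on either side of $[-h,h]$. Successive marked positions are joined by a single step or by a flat path. Outside $[-h,h]$, such a flat path can be replaced by any other with the same ends, and the result is again a lasso.

(a) In the absence of $\bigcirc_F$ and $\bigcirc_P$, equations (6) give

$$\text{if }s\to s_1,\ s_2\to s'\text{ and these four states have the same profile, then }s\to s'.\tag{7}$$

Indeed, the $\Box_F$-equations are inherited from $s_2\to s'$, and the $\Box_P$-equations from $s\to s_1$. So every flat path contracts to a single step. It remains to guess a lasso of polynomial length.

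(b) Guess the marked states and the lengths, in binary, of the flat paths between them. Shortest such paths have length at most $2^m$. Conditions (L1)–(L3) and single steps are checked directly. We show how to check that two given states are joined by a flat path of a given length $k$.

Fix their profile. The steps within this profile are defined by a 2CNF in two copies of the atoms. Indeed, $\Phi$ is a 2CNF, the $\bigcirc$-equations in (6) are pairs of binary clauses, and each $\Box$-equation becomes a unit clause or trivial once the profile is substituted.

If $F$ and $G$ are 2CNFs, then $\exists\bar y\,(F(\bar x,\bar y)\wedge G(\bar y,\bar z))$ is equivalent to a 2CNF computable in polynomial time. To obtain it, eliminate the variables of $\bar y$ one by one, replacing the non-tautological clauses containing a variable with their resolvents on it. Resolvents of binary clauses are at most binary, and there are only $O(m^2)$ such clauses. Repeated squaring therefore computes the $k$th power of the step relation with $O(m)$ compositions, none of which increases this bound on the size. We evaluate the result on the two states.

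(c) Take a lasso. Its right loop is flat, by monotonicity and $s_{r'}=s_r$. Let $s$ be the pointwise conjunction of the states on this loop. Both $\Phi$ and (6) are Horn conditions, and so are preserved by conjunctions. Conjoining the steps of the loop shows that $s$ is a state and $s\to s$. By (7), $s_{r'}\to s$.

Replace the loop with $s_{r'}\to s\to s$, the last step being the new loop. Condition (L2) still holds, since an atom false somewhere on the old loop is false in $s$. Treat the left loop symmetrically, contract the flat paths as in (a), and pad by repeating the end states. We obtain a lasso with

$$r=-l=h+3m+2,\qquad r'=r-1,\qquad l'=l+1.$$

For these indices, the witness conditions read $s_r(\psi)\to s_r(\Box_F\psi)$ and $s_l(\psi)\to s_l(\Box_P\psi)$. The existence of such a lasso is thus a Horn satisfiability problem of polynomial size, whose unknowns are the values of the atoms in the $s_n$.

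(d) Take the moments in $[-h,h]$ and one extra moment $n_\psi$ for each subformula $\Box^*\psi$. Use a separate copy of each variable at each of these moments, and one variable for $\Box^*\psi$ common to all moments. Write $\psi^n$ for the version of $\psi$ at $n$. Require $\Phi$ at every moment, $\Psi_n$ at $n$, the clauses $\Box^*\psi\to\psi^n$ for all $n$, and $\psi^{n_\psi}\to\Box^*\psi$. This is a 2CNF computable in logarithmic space.

A model yields a satisfying assignment if $n_\psi$ copies a moment at which $\psi$ fails, whenever there is one. A satisfying assignment yields a model if we place the extra moments outside $[-h,h]$ and copy moment $0$ to all remaining integers. ∎

## 5. Temporalised Roles

### 5.1 One Future Operator: Undecidability

**Theorem 5.1.** *Satisfiability of $\mathsf T^*_X$ and $\mathsf T^*_{FP}$ KBs is undecidable. This remains so if there is only one role name $R$, the only temporal operator on concepts is $\bigcirc_F$ or $\Diamond_F$, respectively, and the only number restriction other than $\exists R$ and $\exists R^-$ occurs in the axiom ${\ge}2\,\Diamond^*R\sqsubseteq\bot$.*

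An element will receive a configuration as four moments at which it has an incoming $R$-edge. It will pass on the next configuration as four moments at which it has an outgoing edge. To compute with a moment $t$, we represent it by the *ray* ${\downarrow}t=\{n\in\mathbb Z\mid n<t\}$. On rays, $\bigcirc_F$ and $\Diamond_F$ agree, so one proof covers both logics.

Let $\nabla$ be either of these operators, viewed as acting on subsets of $\mathbb Z$. In both cases, the following are immediate:

- (N1) if $t\in X$, then $t-1\in\nabla X$;
- (N2) if $t-1\in\nabla X$ and $t\notin\nabla X$, then $t\in X$;
- (N3) $\nabla{\downarrow}t={\downarrow}(t-1)$;
- (N4) $\nabla X=X$ iff $X=\emptyset$ or $X=\mathbb Z$.

The next lemma converts four moments into four rays, and back.

**Lemma 5.2.** *Let $T_0=\mathbb Z$, and let $S,T_1,\dots,T_4\subseteq\mathbb Z$ satisfy*

$$T_i=\nabla\big(T_i\cup(S\cap T_{i-1})\big)\quad(1\le i\le4),\qquad S\cap T_4=\emptyset.\tag{8}$$

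*Then each $T_i$ is downward closed and, for any $t_1>t_2>t_3>t_4$,*

$$t_1,\dots,t_4\in S\qquad\text{iff}\qquad T_i={\downarrow}t_i\ \text{ for }1\le i\le4.$$

*Proof.* Downward closure follows from (N1).

($\Rightarrow$) If $t_i\in T_{i-1}$, then $t_i-1\in T_i$ by (N1), and so ${\downarrow}t_i\subseteq T_i$. By induction, this inclusion holds for all $i$. If $t_i\in T_i$ for some $i<4$, then $t_i-1\in T_{i+1}$ by (N1), and so $t_{i+1}\in T_{i+1}$. Since $t_4\notin T_4$, no $t_i$ belongs to $T_i$. Hence $T_i={\downarrow}t_i$.

($\Leftarrow$) We have $t_i-1\in T_i$ and $t_i\notin T_i$. By (N2), $t_i\in T_i\cup(S\cap T_{i-1})$, whence $t_i\in S$. ∎

*Proof of Theorem 5.1.* A two-counter machine has configurations $(c,x,y)$, where $c\geq1$ is a state and $x,y\in\mathbb N$, and finitely many *rules*. A rule $\rho$ specifies a source state $c$, whether each counter is zero, a target state $c'$, and increments $\delta_x,\delta_y\in\{-1,0,1\}$. It never decrements a zero counter. It is undecidable whether a given machine has an infinite computation from $(1,0,0)$ [Minsky 1967].

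Say that $\bar t=(t_1,t_2,t_3,t_4)\in\mathbb Z^4$ *codes* $(c,x,y)$ if

$$t_1-t_2=c,\qquad t_2-t_3=x+1,\qquad t_3-t_4=y+1.$$

Associate with each rule $\rho$ a system $E_\rho$ of constraints on $\bar t$ and $\bar t'$. Its *tests* are $t_1-t_2=c$ and, for each counter, the condition that the corresponding difference is $1$ or is at least $2$, as $\rho$ demands. Its *updates* are

$$t_4'=t_4,\quad t_3'=t_3+\delta_y,\quad t_2'=t_2+\delta_x+\delta_y,\quad t_1'=t_1+\delta_x+\delta_y+c'-c.$$

If $\bar t$ codes a configuration, then $E_\rho$ has a solution $\bar t'$ iff $\rho$ is applicable, in which case $\bar t'$ codes the resulting configuration. Write $E_\rho$ as a set of inequalities $u-k\le v-l$, where $k,l\in\mathbb N$ and $u,v$ are among the eight variables.

Take concept names $T_i,T_i'$ for the variables $t_i,t_i'$, and a name $K_\rho$ for each rule. Set $T_0=T_0'=\top$, and let $\equiv$ abbreviate two inclusions. The ABox consists of $\bigcirc^nR(a,b)$ for $n=0,1,2,3$, where $R$ is flexible. The TBox is

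$$\begin{aligned}
&{\ge}2\,\Diamond^*R\sqsubseteq\bot,&&&&(9)\\
&T_i\equiv\nabla\big(T_i\sqcup(\exists R^-\sqcap T_{i-1})\big)\quad(1\le i\le 4),&&\exists R^-\sqcap T_4\sqsubseteq\bot,&&(10)\\
&T_i'\equiv\nabla\big(T_i'\sqcup(\exists R\sqcap T'_{i-1})\big)\quad(1\le i\le 4),&&\exists R\sqcap T'_4\sqsubseteq\bot,&&(11)\\
&\exists R^-\sqsubseteq\textstyle\bigsqcup_\rho K_\rho,&&K_\rho\equiv\nabla K_\rho,&&(12)\\
&K_\rho\sqcap\nabla^kU\sqsubseteq\nabla^lV&&\text{for }u-k\le v-l\text{ in }E_\rho,&&(13)
\end{aligned}$$

where $U,V$ are the concept names for $u,v$. We claim that this KB is satisfiable iff the machine has an infinite computation from $(1,0,0)$.

($\Rightarrow$) In a model, say that an element *receives* $\bar t$ if it satisfies $\exists R^-$ at $t_1,\dots,t_4$. Thus $b$ receives $(3,2,1,0)$, which codes $(1,0,0)$. Suppose $w$ receives a code $\bar t$, and identify concepts with the sets of moments at which they hold at $w$.

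By (10) and Lemma 5.2, $T_i={\downarrow}t_i$. By (12) and (N4), $K_\rho=\mathbb Z$ for some $\rho$. The instances of (13) for the updates of $\rho$ then give equations $\nabla^kT_i'=\nabla^lT_i$, so $T_i'$ is neither $\emptyset$ nor $\mathbb Z$. As $T_i'$ is downward closed, it is a ray ${\downarrow}t_i'$. By (N3), the inclusions (13) now say exactly that $\bar t,\bar t'$ satisfy $E_\rho$. Hence $\bar t'$ codes a successor configuration, and in particular is strictly decreasing.

By (11) and Lemma 5.2, $w$ has an $R$-successor at each $t_i'$. By (9), it is the same element at all four moments, and this element receives $\bar t'$. Iterating, we obtain an infinite computation.

($\Leftarrow$) Given an infinite computation using rules $\rho_0,\rho_1,\dots$, let $\bar t^{\,0}=(3,2,1,0)$, and let $\bar t^{\,j+1}$ result from $\bar t^{\,j}$ by the updates of $\rho_j$. Take distinct elements $w_0=a,\ w_1=b,\ w_2,\dots$. Put $(w_j,w_{j+1})$ in $R$ exactly at the four moments of $\bar t^{\,j}$. Interpret both $T_i'$ at $w_j$ and $T_i$ at $w_{j+1}$ by ${\downarrow}t_i^j$, and let $K_{\rho_j}$ hold always at $w_{j+1}$. Nothing else is true.

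For $S=\{t_1,\dots,t_4\}$ and $T_i={\downarrow}t_i$, we have $T_i\cup(S\cap T_{i-1})={\downarrow}(t_i+1)$, so (8) holds by (N3). It also holds when $S,T_1,\dots,T_4$ are all empty, as is the case for (10) at $w_0$. This gives (10) and (11). The ABox, (9), (12) and (13) hold by construction. ∎

### 5.2 'Always' and 'Sometime': NP-Completeness

**Theorem 5.3.** *Satisfiability of $\mathsf T^*_U$ KBs is NP-complete.*

Hardness is inherited from $\mathsf T_U^{bool}$. For the upper bound, call a spoke *permanent* if its lifetime is $\mathbb Z$, and *transient* otherwise. The language cannot refer to the order of moments, so transient lifetimes will be interchangeable. It is therefore enough to count spokes.

Let $\mathcal K$ be a $\mathsf T^*_U$ KB, and let $q$ be the largest number in $\mathcal T$, or $1$ if there is none. A *sketch* for $\mathcal K$ consists of

- finite sets $M\supseteq[-h,h]$ of moments and $O\supseteq\mathsf{ob}$ of objects;
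- an interpretation $\mathcal J$ with domain $O$ and with $M$ in place of $\mathbb Z$, which satisfies $\mathcal A$ and has role edges only within $\mathsf{ob}$;
- for each $o\in O$ and each role $R$, integers $0\le p_{oR},e_{oR}\le q+1$ and a function $f_{oR}\colon M\to\{0,\dots,e_{oR}\}$, where $e_{oR}=0$ if $R$ is rigid.

The three counts describe spokes not shown in $\mathcal J$: the permanent ones, the transient ones, and the transient ones alive at a given moment. Accordingly, concepts are evaluated as in $\mathcal J$, except that the numbers of $\Box^*R$-, $R$- and $\Diamond^*R$-successors of $o$ at $t\in M$ are increased by

$$p_{oR},\qquad p_{oR}+f_{oR}(t),\qquad p_{oR}+e_{oR},$$

respectively. We require that

- (S1) the inclusions of $\mathcal T$ hold at all $o\in O$ and $t\in M$;
- (S2) if $e_{oR}>0$, then $f_{oR}$ takes a value above $0$ and a value below $e_{oR}$;
- (S3) if $p_{oR}>0$, then $p_{o'R^-}>0$ for some $o'\in O\setminus\mathsf{ob}$; and likewise for $e$.

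With numbers in binary, these conditions can be checked in polynomial time. Theorem 5.3 thus follows from the next lemma.

**Lemma 5.4.** *If $\mathcal K$ is satisfiable, then it has a sketch of polynomial size. If $\mathcal K$ has a sketch, then it is satisfiable.*

*Proof.* Let $\mathcal I$ be a model of $\mathcal K$. Each $o\in O$ will stand for an element $u_o$ of $\mathcal I$, with $u_a=a^{\mathcal I}$ for $a\in\mathsf{ob}$. For each role $R$, we add to $\mathsf{ob}$ a new object standing for an element with a permanent $R$-spoke, and another standing for an element with a transient $R$-spoke, whenever such elements exist.

The *outer* spokes of $o$ are the spokes of $u_o$, excluding, if $o\in\mathsf{ob}$, those that lead to named elements. Among the outer $R$-spokes of $o$, let

- $p_{oR}$ be the number of permanent ones, truncated at $q$;
- $e_{oR}$ be the number of transient ones, truncated at $q+1$;
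- $f_{oR}(t)$ be the number of transient ones alive at $t$, truncated at $q$.

Let $M$ consist of $[-h,h]$ and the following polynomially many moments, whose numerical values need not be recorded:

1. for each $o$ and each subconcept $\Box^*C$ of $\mathcal T$ false at $u_o$, a moment at which $C$ is false at $u_o$;
2. for each transient spoke between named elements, a moment inside and a moment outside its lifetime;
3. whenever $e_{oR}>0$, two such moments for one transient outer $R$-spoke of $o$.

On $M$, let $\mathcal J$ copy the concept names of the $u_o$ and the edges between named elements. By item 2, each successor count in the sketch either equals the corresponding count in $\mathcal I$, or both are at least $q$. By item 1 and induction, every subconcept of $\mathcal T$ has the same value at $(o,t)$ as at $(u_o,t)$. This gives (S1).

For (S2), consider the two moments in item 3. At the first, $f_{oR}>0$. At the second, $f_{oR}<e_{oR}$: if $e_{oR}\le q$, then nothing was truncated and one spoke is absent, and otherwise $f_{oR}\le q<e_{oR}$. Finally, (S3) holds because the other end of a spoke $(R,X)$ has a spoke $(R^-,X)$.

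Conversely, take a sketch. Choose a map $\nu\colon\mathbb Z\to M$ that is the identity on $[-h,h]$ and takes every value infinitely often. Let $\mathcal J'$ be the interpretation that agrees at $n$ with $\mathcal J$ at $\nu(n)$, and let $\mathcal I_0$ be its restriction to $\mathsf{ob}$. Then $\mathcal I_0$ satisfies $\mathcal A$.

For $o\in O$, extend the star of $o$ in $\mathcal J'$ to a star $\sigma_o$ as follows. For each role $R$, add $p_{oR}$ free spokes $(R,\mathbb Z)$ and, if $e=e_{oR}>0$, free spokes $(R,X_0),\dots,(R,X_{e-1})$. To define their lifetimes, enumerate each set $\nu^{-1}(t)$ as $n_0,n_1,\dots$, and put

$$n_j\in X_i\qquad\text{iff}\qquad (i+j)\bmod e<f_{oR}(t).$$

Every $n$ lies in exactly $f_{oR}(\nu(n))$ of these sets. By (S2), each $X_i$ is infinite and has infinite complement. So all three successor counts of $\sigma_o$ at $n$ equal those of $o$ at $\nu(n)$ in the sketch. As $\nu$ is onto, the same concepts hold at these two points, and $\sigma_o$ is good by (S1).

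Let $W$ consist of the images of the stars $\sigma_o$, for $o\notin\mathsf{ob}$, under all permutations of $\mathbb Z$. They are good, since $\mathcal T$ uses no temporal operators other than $\Box^*$ and $\Diamond^*$. The lifetime of every free spoke is either $\mathbb Z$ or an infinite set with infinite complement, and any two sets of the latter kind are related by a permutation. By (S3), every free spoke $(R,X)$ therefore has a counterpart $(R^-,X)$ in $W$. Lemma 3.1 gives a model of $\mathcal K$. ∎

This completes the proof of Theorem 2.1.

## 6. Conclusions

In all of these logics, adjacent elements share nothing but the lifetime of an edge. Without temporalised roles, the lifetimes of edges outside the ABox can be taken to be single moments or the whole of $\mathbb Z$. With temporalised roles but no access to the order of time, it only matters whether an edge is permanent. In both cases, one or two witnesses per role suffice. Once the order is accessible and $\Diamond^*R$ can be made functional, a lifetime of four moments carries a configuration of a counter machine, and satisfiability becomes undecidable.

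The reduction in Theorem 5.1 needs neither past operators nor functionality of inverse roles. It does use the Booleans, so it does not decide the Krom and core logics with temporalised roles that Artale et al. [2014] conjectured to be decidable.
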